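\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\Hom}{\operatorname{Hom}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\wF}{\widetilde{F}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Green's theorem and the regulator of Fermat motives}
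\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Otsubo's theorem, which expresses the Beilinson regulator of Ross' element on each Fermat motive by hypergeometric values and shows that it does not vanish. The formula comes from Green's theorem for the region under the real Fermat arc. The structure of the rational homology of the Fermat curve, an input in the original proof, is obtained as a consequence.
\end{abstract}

\maketitle

\section{Introduction}

Fermat curves are among the few curves of large genus on which Beilinson's conjecture \cite{beilinson} can be tested by exact computation. For a smooth projective curve $C$ over a number field, the conjecture concerns the regulator map
$$r_\sD\colon H^2_\sM(C,\Q(2))_\Z\longrightarrow H^2_\sD(C_\R,\R(2)).$$
It predicts that $r_\sD\otimes_\Q\R$ is bijective, and that its determinant is a non-zero rational multiple of the leading coefficient of $L(h^1(C),s)$ at $s=0$.

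On the Fermat curve $X_N\colon x^N+y^N=1$ with $N\ge3$, Ross \cite{ross} proved that the symbol $e_N=\{1-x,1-y\}$ has non-zero regulator. Over a field containing $\mu_N$, the action of $\mu_N\times\mu_N$ splits $h^1(X_N)$ into motives $X_N^{a,b}$. Otsubo \cite[Theorem 4.14]{otsubo} computed the regulator of the projection of $e_N$ to each of them, at each infinite place. It is an explicit multiple of $\wF(\alpha,\beta)-\wF(1-\alpha,1-\beta)$, where $\alpha,\beta\in\frac1N\Z$ and $\wF$ is, up to Gamma factors, a value of Appell's series $F_3$ at $(1,1)$. He showed that this difference is non-zero, so that the regulator is surjective at each place. The purpose of this paper is to give a simpler proof of his theorem, in the same generality and with the same constant (Theorem \ref{main}).

The proof in \cite{otsubo} starts from Rohrlich's description \cite{rohrlich} of the homology, the de Rham cohomology and the periods of $X_N$. It expands $\log(1-y)\,d\log(1-x)$ into a double series of differential forms, reduces every term modulo exact forms, and treats separately the terms that are exact or have residues. The theory of the series of Gauss and Appell then supplies the convergence at $(1,1)$ and an integral representation, from which the non-vanishing follows. We know of no other complete proof. The theorem is quoted in \cite{otsubo-values} and \cite{nemoto}, and the same reduction of forms is used for $K_4$ by Brunault, Lilienfeldt and Nemoto \cite{bln}. For other symbols, Ross \cite{ross-cr} and Nemoto and Yamauchi \cite{ny} express the regulator as an infinite sum of Beta-type integrals, and Asakura \cite{asakura} treats analogues in hypergeometric families.

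We argue instead in the $(x,y)$-plane. There the $1$-form which computes the regulator of $e_N$ vanishes on both axes, and its differential is the imaginary part of
$$\frac{dx\wedge dy}{(1-x)(1-y)}=\sum_{m,n=1}^N\frac{x^{m-1}y^{n-1}}{(1-x^N)(1-y^N)}\,dx\wedge dy .$$
So Green's theorem turns the regulator into integrals of this $2$-form over the region under the real Fermat arc and over its translates. The right-hand side is a \emph{finite} sum of eigenforms, and the integral of its $(m,n)$-term over the region is $N^{-2}\wF(\frac mN,\frac nN)$. This gives the formula. Moreover, nothing need be known in advance about the homology except its dimension. The regulator is non-zero on $(N-1)(N-2)$ cycles with distinct characters, and this number is twice the genus, so these cycles form a basis.

Thus Rohrlich's theorem, the de Rham basis and its periods, the reduction modulo exact forms, the exceptional terms and the theory of hypergeometric functions all drop out. We use Beilinson's formula for the regulator of a symbol, the genus of a plane curve and Dirichlet's integral. As in \cite{otsubo}, the integrality of $e_N$ is quoted from Ross; it is needed only to place $e_N$ in the source of $r_\sD$.

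The closest precedent is in \cite{otsubo} itself. The double integral for $\wF$ is due to Otsubo, and our sign argument is his Proposition 4.25 written as one formula. In Remark 4.26 he points out, without giving details, that iterated integrals lead to this double integral more directly. The formula for the differential of the regulator form is classical: it reflects the curvature of Deligne's line bundle attached to a symbol (cf.\ \cite[\S6]{hain}).

In \S2 we fix the notation for Fermat motives. In \S\S3.1--3.3 we describe the regulator, the elements and the cycles. The theorem is stated in \S3.4, and its proof occupies \S3.5 and \S3.6.

\section{Fermat motives}

\subsection{Fermat curves}

Let $k$ be a number field and $N\ge3$. Put $K_N=k(\mu_N)$ and $E_N=\Q(\mu_N)$, and choose primitive $N$-th roots of unity $\zeta_N\in K_N$ and $\xi_N\in E_N$. The first field is the base and the second is the field of coefficients. We write $E_{N,\R}=E_N\otimes_\Q\R$.

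Let $X_N$ be the smooth projective plane curve over $K_N$ with affine equation $x^N+y^N=1$. An element $g^{r,s}=(r,s)$ of $G_N=(\Z/N\Z)^2$ acts on it by
$$g^{r,s}(x,y)=(\zeta_N^rx,\zeta_N^sy).$$
Put $I_N=\{(a,b)\in G_N\mid a,b,a+b\ne0\}$. The genus formula for plane curves gives
\begin{equation}\label{count}
\sharp I_N=(N-1)(N-2)=2\operatorname{genus}(X_N).
\end{equation}
For $a\in\Z/N\Z$, let $\ang a$ be its representative in $\{1,\dots,N\}$.

\subsection{Projectors}

The elements
$$p^{a,b}=\frac1{N^2}\sum_{(r,s)\in G_N}\xi_N^{-(ar+bs)}g^{r,s}\in E_N[G_N],\qquad (a,b)\in G_N,$$
are orthogonal idempotents, and
\begin{equation}\label{eigen}
p^{a,b}g^{r,s}=\xi_N^{ar+bs}p^{a,b}.
\end{equation}
The \emph{Fermat motive} $X_N^{a,b}$ is the pair $(X_N,p^{a,b})$. For our purposes this only means that, for each cohomology group $H$ below,
$$H(X_N^{a,b})=p^{a,b}\bigl(E_N\otimes_\Q H(X_N)\bigr).$$
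The group $G_N$ acts on cohomology by pull-back, and on chains and homology by push-forward.

\section{Regulators of Fermat motives}

\subsection{Regulator}

Fix an infinite place $v$ of $K_N$, necessarily complex, and an embedding $\tau\colon K_N\hookrightarrow\C$ inducing it. Let $X$ be the Riemann surface obtained from $X_N$ by $\tau$, and put $\zeta=\tau(\zeta_N)$.

We recall the standard description of the regulator of a curve (\cite{beilinson-curve}; cf.\ \cite[\S4.4]{ramakrishnan}). The group $H^2_\sM(X_N,\Q(2))$ is the kernel of the tame symbols on $K_2(K_N(X_N))\otimes\Q$. The $v$-component $r_{\sD,v}$ of the regulator is $G_N$-equivariant and takes values in
$$H^2_\sD(X_{N,v},\R(2))=\Hom\bigl(H_1(X,\Z),\R(1)\bigr),\qquad \R(1)=2\pi i\,\R.$$
If $\{f_1,f_2\}$ lies in the kernel, and $\gamma$ is a cycle avoiding the zeros and poles of $f_1$ and $f_2$, then
\begin{equation}\label{reg}
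r_{\sD,v}(\{f_1,f_2\})(\gamma)=i\int_\gamma\eta(f_1,f_2),
\end{equation}
where
$$\eta(f_1,f_2)=\log|f_1|\,d\arg f_2-\log|f_2|\,d\arg f_1.$$
Since $\eta(f_1,f_2)=\Im(\log f_1\,d\log f_2)-d(\arg f_1\log|f_2|)$, the normalization is that of \cite[\S4.3]{otsubo}.

\subsection{Elements in motivic cohomology}

The only zero of $1-y$ is $P=(0,1)$, and the only zero of $1-x$ is $Q=(1,0)$. The tame symbol of
$$e_N=\{1-x,1-y\}$$
is $1$ at $P$ and $Q$. At a point at infinity it is the value of $-y/x$, a root of unity. Hence $e_N\in H^2_\sM(X_N,\Q(2))$. For Fermat curves this group equals its integral part \cite[p.~228]{ross}. We put
$$e_N^{a,b}=p^{a,b}e_N\in H^2_\sM(X_N^{a,b},\Q(2))_\Z,\qquad \eta=\eta(1-x,1-y).$$

\subsection{Deligne cohomology and cycles}

Put $V^{a,b}=p^{a,b}H_1(X,E_N)$. As pull-back and push-forward are adjoint, we have
\begin{equation}\label{deligne}
H^2_\sD(X_{N,v}^{a,b},\R(2))=\Hom_{E_N}\bigl(V^{a,b},E_N\otimes_\Q\R(1)\bigr),
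\end{equation}
and $r_{\sD,v}(e_N^{a,b})$ is the restriction to $V^{a,b}$ of $r_{\sD,v}(e_N)$, extended $E_N$-linearly.

\begin{definition}
Let $\delta$ be the real arc from $P$ to $Q$,
$$\delta(t)=\bigl(t^{1/N},(1-t)^{1/N}\bigr)\qquad(0\le t\le1).$$
For $(a,b)\in I_N$, define a chain with coefficients in $E_N$ by $\gamma^{a,b}=p^{a,b}\delta$.
\end{definition}

Since $g^{1,0}$ fixes $P$ and $g^{0,1}$ fixes $Q$, and $a,b\neq0$, relation \eqref{eigen} shows that $p^{a,b}$ annihilates both points. So $\gamma^{a,b}$ is a cycle, with class in $V^{a,b}$.

\begin{remark}\label{compare}
The cycle used in \cite{otsubo} is $p^{a,b}\gamma_N$, where
$$\gamma_N=\frac1{N^2}\sum_{r,s}(1-g^{r,0})(1-g^{0,s})\delta.$$
It equals $\gamma^{a,b}$ by \eqref{eigen}, because $\sum_{r,s}(1-\xi_N^{ar})(1-\xi_N^{bs})=N^2$. Therefore the element $\lambda_{N,v}^{a,b}$ below is the one of \cite[Definition 4.10]{otsubo}.
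\end{remark}

\subsection{Main results}

Write $(\alpha,m)=\Gamma(\alpha+m)/\Gamma(\alpha)$.

\begin{definition}
For real $\alpha,\beta>0$, put
$$\wF(\alpha,\beta)=\frac{\Gamma(\alpha)\Gamma(\beta)}{\Gamma(\alpha+\beta+1)}\sum_{m,n\ge0}\frac{(\alpha,m)(\beta,n)}{(\alpha+\beta+1,m+n)}.$$
The terms are positive, and Lemma \ref{integral} will show that the sum is finite.
\end{definition}

Parts (ii) and (iii) of the next theorem are \cite[Theorem 4.14]{otsubo}. Part (i), on which their formulation rests, is deduced there from Rohrlich's theorem. We prove all three together.

\begin{theorem}\label{main}
For every $(a,b)\in I_N$ the following hold.
\begin{enumerate}
\item The class of $\gamma^{a,b}$ is a basis of $V^{a,b}$. Thus $H^2_\sD(X_{N,v}^{a,b},\R(2))$ is a free $E_{N,\R}$-module of rank one, generated by the map $\lambda_{N,v}^{a,b}\colon\gamma^{a,b}\mapsto1\otimes2\pi i$.
\item There is a unit $\mathbf c_{N,v}^{a,b}\in E_{N,\R}^*$ such that
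$$r_{\sD,v}(e_N^{a,b})=\mathbf c_{N,v}^{a,b}\,\lambda_{N,v}^{a,b}.$$
If $\sigma\colon E_N\hookrightarrow\C$ is an embedding, and $h\in(\Z/N\Z)^*$ is determined by $\sigma(\xi_N)=\tau(\zeta_N)^h$, then
\begin{equation}\label{formula}
\sigma(\mathbf c_{N,v}^{a,b})=-\frac1{4N^2\pi i}\Bigl(\wF\bigl(\tfrac{\ang{ha}}N,\tfrac{\ang{hb}}N\bigr)-\wF\bigl(\tfrac{\ang{-ha}}N,\tfrac{\ang{-hb}}N\bigr)\Bigr).
\end{equation}
\item The map
$$r_{\sD,v}\otimes_\Q\R\colon H^2_\sM(X_N^{a,b},\Q(2))_\Z\otimes_\Q\R\longrightarrow H^2_\sD(X_{N,v}^{a,b},\R(2))$$
is surjective.
\end{enumerate}
\end{theorem}

One recovers from it \cite[Corollary 4.15]{otsubo} and the rational form of Rohrlich's theorem.

\begin{corollary}
The map $r_{\sD,v}\otimes_\Q\R$ is surjective for the curve $X_N$ over $K_N$, and $\gamma_N$ generates $H_1(X,\Q)$ as a $\Q[G_N]$-module.
\end{corollary}

\begin{proof}
Both claims may be checked after tensoring with $E_N$. By (i) and \eqref{count}, we have $H_1(X,E_N)=\bigoplus_{(a,b)\in I_N}V^{a,b}$. Now apply (iii) for the first claim and Remark \ref{compare} for the second.
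\end{proof}

\subsection{Calculation of the regulators}

Let $\Delta=\{(t,u)\in\R^2\mid t,u>0,\ t+u<1\}$.

\begin{lemma}\label{integral}
For $\alpha,\beta>0$, we have
$$\wF(\alpha,\beta)=\iint_\Delta\frac{t^{\alpha-1}u^{\beta-1}}{(1-t)(1-u)}\,dt\,du<\infty.$$
\end{lemma}

\begin{proof}
Put $w=1-t-u$. Dirichlet's integral \cite[\S12.5]{ww} is
$$\iint_\Delta t^{\alpha-1}u^{\beta-1}w^{\kappa-1}\,dt\,du=\frac{\Gamma(\alpha)\Gamma(\beta)\Gamma(\kappa)}{\Gamma(\alpha+\beta+\kappa)}\qquad(\alpha,\beta,\kappa>0).$$
Taking $\kappa=1$, we see that the $(m,n)$-term of $\wF(\alpha,\beta)$ is the integral of $t^{\alpha+m-1}u^{\beta+n-1}$ over $\Delta$. Summing these positive functions gives the equality. For $0<\kappa<\min(\alpha,\beta,1)$ we have
$$(1-t)(1-u)=w+tu\ge w^{1-\kappa}(tu)^\kappa,$$
so the integral is at most Dirichlet's integral for $(\alpha-\kappa,\beta-\kappa,\kappa)$.
\end{proof}

The cycles $\gamma^{a,b}$ pass through $P$ and $Q$. The next lemma says that \eqref{reg} applies to them nevertheless.

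\begin{lemma}\label{detour}
The integrals $\int_{g\delta}\eta$ $(g\in G_N)$ converge absolutely. If $\gamma=\sum_gn_g\,g\delta$ is a cycle with $n_g\in E_N$, then
$$r_{\sD,v}(e_N)(\gamma)=\sum_gn_g\otimes i\int_{g\delta}\eta.$$
\end{lemma}

\begin{proof}
The arcs $g\delta$ lie in the affine part of $X$ and meet $P$, $Q$ only at their ends. At $P$, the function $x$ is a local coordinate and $1-y$ is $x^N$ times a unit. Since $\log|1-x|=O(|x|)$, the coefficients of $\eta$ in this coordinate are $O\bigl(\log(1/|x|)\bigr)$. The same holds at $Q$ with $x$ and $y$ exchanged, and the convergence follows.

The arcs starting at $P$ are the $g^{r,0}\delta$. For small $\eps>0$, replace in each of them the segment from $x=0$ to $x=\eps\zeta^r$ by an arc of the circle $|x|=\eps$ from $\eps$ to $\eps\zeta^r$. Do likewise at $Q$. The modified arcs again share their end points, so $\gamma$ becomes a cycle avoiding $P$ and $Q$. It is homologous to $\gamma$, since the change takes place inside two disjoint discs. Each integral has changed by $O(\eps\log(1/\eps))$. Apply \eqref{reg} and let $\eps\to0$.
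\end{proof}

The main step is Green's theorem for the region
$$D=\{(x,y)\in\R^2\mid x,y>0,\ x^N+y^N<1\},$$
which is bounded by $\delta$ and the two axes. As the form may be singular at two corners, we derive it directly from Fubini's theorem.

\begin{proposition}\label{green}
For every $(r,s)\in G_N$, we have
$$\int_{g^{r,s}\delta}\eta=-\frac1{N^2}\sum_{m,n=1}^N\Im(\zeta^{mr+ns})\,\wF\bigl(\tfrac mN,\tfrac nN\bigr).$$
\end{proposition}

\begin{proof}
Put $f_1=1-\zeta^rx$ and $f_2=1-\zeta^sy$, so that the left-hand side is $\int_\delta\eta(f_1,f_2)$. The logarithmic derivatives of $f_1$ and $f_2$ are
$$\varphi(x)=-\sum_{m=1}^N\frac{\zeta^{mr}x^{m-1}}{1-x^N},\qquad\psi(y)=-\sum_{n=1}^N\frac{\zeta^{ns}y^{n-1}}{1-y^N}.$$
By Lemma \ref{integral} and the substitution $(t,u)=(x^N,y^N)$, the product $\varphi\psi$ is absolutely integrable on $D$, and
\begin{equation}\label{area}
\iint_D\varphi\psi\,dx\,dy=\frac1{N^2}\sum_{m,n=1}^N\zeta^{mr+ns}\,\wF\bigl(\tfrac mN,\tfrac nN\bigr).
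\end{equation}
For $0\le x<1$ we have $\log|f_1|=\int_0^x\Re\varphi$ and $d\arg f_1=\Im\varphi\,dx$, and similarly for $f_2$. Along $\delta$, $x$ increases and $y$ decreases. Slicing $D$ horizontally and vertically, respectively, we get
\begin{align*}
\int_\delta\log|f_1|\,d\arg f_2&=-\iint_D\Re\varphi\,\Im\psi\,dx\,dy,\\
\int_\delta\log|f_2|\,d\arg f_1&=\iint_D\Im\varphi\,\Re\psi\,dx\,dy.
\end{align*}
Their difference is $-\Im\iint_D\varphi\psi\,dx\,dy$, and \eqref{area} completes the proof.
\end{proof}

Now let $(a,b)\in I_N$, and define
$$\mathbf c_{N,v}^{a,b}=\frac1{2\pi N^2}\sum_{(r,s)\in G_N}\xi_N^{-(ar+bs)}\otimes\int_{g^{r,s}\delta}\eta\ \in E_{N,\R}.$$
By Lemma \ref{detour},
\begin{equation}\label{value}
r_{\sD,v}(e_N)(\gamma^{a,b})=\mathbf c_{N,v}^{a,b}\cdot(1\otimes2\pi i).
\end{equation}
For $\sigma$ and $h$ as in the theorem, Proposition \ref{green} gives
$$\sigma(\mathbf c_{N,v}^{a,b})=-\frac1{4N^2\pi i}\sum_{m,n=1}^N\wF\bigl(\tfrac mN,\tfrac nN\bigr)\cdot\frac1{N^2}\sum_{r,s}\zeta^{-h(ar+bs)}\bigl(\zeta^{mr+ns}-\zeta^{-mr-ns}\bigr).$$
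By the orthogonality of characters, the first term in the last bracket selects $(m,n)=(\ang{ha},\ang{hb})$, and the second selects $(m,n)=(\ang{-ha},\ang{-hb})$. This proves \eqref{formula}.

\subsection{Non-vanishing and the end of the proof}

Put $\alpha=\ang{ha}/N$ and $\beta=\ang{hb}/N$. Since $(ha,hb)\in I_N$, we have $0<\alpha,\beta<1$ and $\alpha+\beta\ne1$. The function $\wF$ is symmetric, so by Lemma \ref{integral} the difference in \eqref{formula} is
$$\wF(\alpha,\beta)-\wF(1-\beta,1-\alpha)=\iint_\Delta\frac{t^{\alpha-1}u^{\beta-1}}{(1-t)(1-u)}\Bigl(1-(tu)^{1-\alpha-\beta}\Bigr)\,dt\,du.$$
The integrand has everywhere the sign of $1-\alpha-\beta$. Hence $\sigma(\mathbf c_{N,v}^{a,b})\ne0$ for every $\sigma$, that is, $\mathbf c_{N,v}^{a,b}$ is a unit of $E_{N,\R}$.

By \eqref{value}, the class of $\gamma^{a,b}$ in $V^{a,b}$ is therefore non-zero for every $(a,b)\in I_N$. The sum of the subspaces $V^{a,b}$ of $H_1(X,E_N)$ is direct, and $\dim H_1(X,E_N)=\sharp I_N$ by \eqref{count}. So $V^{a,b}$ has dimension one for every $(a,b)\in I_N$. Together with \eqref{deligne}, this proves (i).

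Equation \eqref{value} now reads $r_{\sD,v}(e_N^{a,b})=\mathbf c_{N,v}^{a,b}\lambda_{N,v}^{a,b}$, which completes (ii). Finally, $r_{\sD,v}\otimes_\Q\R$ is $E_{N,\R}$-linear and its image contains a generator, whence (iii). Theorem \ref{main} is proved. \qed

\end{document}
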